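\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\overleftarrow}
\newcommand{\ra}{\overrightarrow}
\newcommand{\rev}{^{\mathsf{rev}}}
\newcommand{\vect}{\mathsf{vec}}

\begin{document}

\title{Truncated products of modules over multiplier bimonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modules over any multiplier bimonoid in vector spaces are shown to form a
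monoidal category, with no assumption of regularity, non-degeneracy or
surjectivity. The same is proved for regular multiplier bimonoids and for
multiplier bimonads over a wide class of base categories. The epimorphism
conditions of B\"ohm and Lack describe the case in which the product of modules
needs no truncation. A single fusion morphism gives in general only a skew
monoidal category. For base categories whose product is not exact, a version is
proved for firm modules.
\end{abstract}
\maketitle

\section{Introduction}

A module $Q$ over a bimonoid $A$ in a braided monoidal category is determined
by the morphism
$$
q_1:=\big(\xymatrix{A.Q\ar[r]^-{\Delta.1}& A.A.Q\ar[r]^-{1.q}& A.Q}\big),
$$
built from the comultiplication $\Delta$ and the action $q$. For $Q=A$ this is
the {\em fusion morphism} $t_1$, and associativity of $q$ becomes a pentagonal
relation between $q_1$ and $t_1$. This description still makes sense when $A$
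has neither a unit nor a comultiplication. Building on Van Daele's multiplier
Hopf algebras \cite{VD}, B\"ohm and Lack \cite{BL} defined a {\em multiplier
bimonoid} to be an object $A$ with two compatible fusion morphisms $t_1,t_2$ and
a counit $e$. It is {\em regular} if it carries two further compatible fusion
morphisms $t_3,t_4$. In their definition of a module, unitality is replaced by
the condition that the action $(e.1)q_1$ be a split epimorphism.

The main theorems of \cite{BL} provide monoidal categories of comodules and of
modules. The result for comodules needs no further hypothesis. The result for
modules \cite[Theorems 2.18 and 5.5, Corollaries 2.23 and 5.9]{BL} assumes that
$e$ and
\begin{equation}\label{eq:d1}
\xymatrix{A^3\ar[r]^-{1.t_1}& A^3\ar[r]^-{b^{-1}.1}& A^3\ar[r]^-{m.1}& A^2}
\end{equation}
are split epimorphisms, where $m$ is the multiplication and $b$ the braiding.
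Over a field, the second condition reads $\Delta(A)(A\otimes A)=A\otimes A$. It
excludes some of the examples in \cite{BL} itself: the linear span of a
semigroup satisfies it only if any two elements have a common left factor. When
it fails, the product of two modules need not be a module.

In the treatments known to us, this condition is either kept or replaced by the
presence of an idempotent. It is part of the definition of multiplier bialgebra
in \cite{JV}. In \cite{BL:Hopf} split epimorphisms give way to a more general
class of regular epimorphisms, but $t_1$ and $t_2$ are invertible. For a unital
algebra with $\Delta(1)\neq 1\otimes 1$, the {\em truncated} tensor product
$\Delta(1)(P\otimes Q)$ is classical \cite{MS,BSz,BCJ}; see \cite{CGP} for direct
sums of matrix algebras. The closest results without a unit are the module
theorems for regular weak multiplier bialgebras \cite{BGLC} and bimonoids
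\cite{BGL}. These allow a weaker counit than we do, but they require regularity,
a non-degenerate multiplication, and an idempotent playing the role of
$\Delta(1)$ as part of the data.

The aim of this paper is to remove the epimorphism conditions without putting
an idempotent in their place. We define $P\boxtimes Q$ to be the largest module
contained in $P.Q$, which we call its {\em core}. It is reached by repeatedly,
and if necessary transfinitely, passing to the image of the action. After the
preliminaries of Section \ref{sec:pre}, we show in Section \ref{sec:cores} that
cores exist for {\em every} $A$ in vector spaces, in graded vector spaces, in
representation categories, in tensor categories and in Grothendieck toposes.
Under the hypotheses of \cite{BL} they exist trivially in any base category, so
the module theorems of \cite{BL} are special cases of ours.

The real question is whether $\boxtimes$ is associative, and it is answered in
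Section \ref{sec:modules}. For a single counital fusion morphism we obtain a skew
monoidal category (Theorem \ref{thm:skew}), and a five-dimensional example shows
that associativity can fail. A second fusion morphism restores it. The modules
over any multiplier bimonad with cores, hence over any regular multiplier bimonoid
with cores, form a monoidal category (Theorem \ref{thm:main}). If the
multiplication is epimorphic in the appropriate sense, the conditions of
\cite{BL} hold exactly when no truncation occurs. By a different argument, which
uses exactness, we also dispense with regularity (Theorem \ref{thm:nonreg}). In
particular, {\em the modules over every multiplier bimonoid in vector spaces form
a monoidal category} (Corollary \ref{cor:vec}).

Some condition on the base category is needed. Over a polynomial ring, the
truncated product can fail to be associative even in the regular case. In Section
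\ref{sec:firm} we show that in such categories the theorem holds for {\em firm}
modules, provided that the multiplication is a regular epimorphism.

Two ideas are borrowed. The formal step which turns a coreflection into a
monoidal structure is a form of Day's reflection theorem \cite{Day} and of its
skew version by Lack and Street \cite{LS}. Firm modules, and the arguments with
morphisms which are invertible up to the action, come from Quillen's theory of
modules over non-unital rings \cite{Quillen}. What is new is that the fusion
morphisms make these coreflections compatible with the monoidal product.

\subsection*{Notation}
We follow the conventions of \cite{BL}. Thus $\C$ is a monoidal category, treated
as strict, with unit $I$ and with product written as a dot. Juxtaposition means
composition, and $\C\rev$ is $\C$ with the reversed product. Whenever a fusion
morphism is mentioned, $\C$ has a braiding $b$. We write $\vect$ for the category
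of vector spaces over a field $k$.

\section{Premodules}\label{sec:pre}

In this section we omit the epimorphism condition from the definition of a
module. The resulting objects are closed under the monoidal product, and all later
constructions take place among them. We treat functors first and return to fusion
morphisms in Section \ref{sec:induced}.

\subsection{Definition and properties}

A {\em left multiplier bimonad} \cite[Definition 2.14]{BL} is a functor
$T:\C\to\C$ with a natural transformation $\la T_2:T(X.TY)\to TX.TY$ and a
morphism $T_0:TI\to I$ such that
\begin{equation}\label{eq:T}
(\la T_2.1)\,\la T_2\,T(1.\la T_2)=(1.\la T_2)\,\la T_2,
\qquad (1.T_0)\,\la T_2=T(1.T_0).
\end{equation}
Its multiplication is $\mu:=(T_0.1)\la T_2:T^2\to T$.

We fix a class $\E$ of epimorphisms which contains the isomorphisms, is closed
under composition, and is preserved by $T$ and by all functors $X.(-).Y$. We also
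require that $f\in\E$ and $gf\in\E$ imply $g\in\E$. The split epimorphisms always
form such a class, and this is the choice made in \cite{BL}.

A morphism $i$ is {\em pure} if every $1_X.i.1_Y$ is a monomorphism with the right
lifting property with respect to $\E$. Pure morphisms are closed under composition
and under monoidal products with objects.

\begin{definition}
A {\em left premodule} is an object $N$ with a natural transformation
$\la n_X:T(X.N)\to TX.N$ for which the diagram
\begin{equation}\label{eq:fusion}
\vcenter{\xymatrix@C=35pt{
T(X.T(Y.N))\ar[r]^-{T(1.\la n_Y)}\ar[d]_-{\la T_2}&
T(X.TY.N)\ar[r]^-{\la n_{X.TY}}&
T(X.TY).N\ar[d]^-{\la T_2.1}\\
TX.T(Y.N)\ar[rr]_-{1.\la n_Y}&& TX.TY.N}}
\end{equation}
commutes. A morphism $f:N\to N'$ of left premodules is required to satisfy
$(1.f)\la n=\la{n'}\,T(1.f)$. The {\em action} of $N$ is
$n:=(T_0.1)\la n_I:TN\to N$, and $N$ is a {\em module} if $n\in\E$.
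\end{definition}

For the split epimorphisms this is \cite[Definition 2.17]{BL}. The action of a
premodule is always denoted by the corresponding lower case letter. Morphisms of
premodules preserve actions.

Left premodules form a monoidal category, by the first part of the proof of
\cite[Theorem 2.18]{BL}, which uses no epimorphism condition. The unit is $I$ with
the identity transformation. The product $P.Q$ carries
$(\la p_X.1)\la q_{X.P}$, so that its action is $(p.1)\la q_P$.

\begin{lemma}\label{lem:basic}
For a left multiplier bimonad $T$ the following hold.
\begin{itemize}
\item[(1)] Each $TY$ is a left premodule via $\la T_2$, with action $\mu_Y$; we call
it {\em free}. The morphisms $Tf$, $T_0$, $\la n_Y:T(Y.N)\to TY.N$ and $n:TN\to N$
are morphisms of left premodules. In particular $n\mu=n\,Tn$.
\item[(2)] If a premodule morphism $s:N\to N'$ lies in $\E$ and $N$ is a module,
then $N'$ is a module.
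\item[(3)] Let $h$ be a morphism in $\C$ between left premodules. It is a premodule
morphism if $hs$ is one for some premodule morphism $s\in\E$, or if $ih$ is one for
some pure premodule morphism $i$.
\item[(4)] If $L$ is a module, every $h:L\to N$ which preserves the actions is a
premodule morphism.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The first equation in \eqref{eq:T} is \eqref{eq:fusion} for $TY$. The claims
about $Tf$, $T_0$ and $\la n_Y$ restate, respectively, the naturality of $\la T_2$,
the second equation in \eqref{eq:T}, and \eqref{eq:fusion}. The claim about
$n=(T_0.1)\la n_I$ follows.

(2) Both $Ts$ and $n'\,Ts=sn$ lie in $\E$.

(3) Cancel the epimorphism $T(1.s)$, or the monomorphism $1.i$.

(4) By (1), $hl=n\,Th$ is a premodule morphism. Now apply (3).
\end{proof}

\subsection{Two-sided premodules}

Suppose that $T$ also carries $\ra T_2:T(TX.Y)\to TX.TY$, which together with $T_0$
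makes it a left multiplier bimonad on $\C\rev$. There is then a mirror notion of
{\em right premodule}, with structure $\ra n_X:T(N.X)\to N.TX$ and action
$(1.T_0)\ra n_I$. A {\em two-sided premodule} is an object with both structures,
and a morphism of two-sided premodules preserves both. We call a two-sided
premodule {\em balanced} if its two actions agree. We write $P\frown Q$ if
\begin{equation}\label{eq:commute}
(1.\la q_X)\,\ra p_{X.Q}=(\ra p_X.1)\,\la q_{P.X}\ :\ T(P.X.Q)\to P.TX.Q
\end{equation}
for all $X$. In these terms, $T$ is a {\em multiplier bimonad}
\cite[Definition 5.1]{BL} if the free premodules are balanced and $TX\frown TY$ for
all $X,Y$. A {\em module} over it is a balanced two-sided premodule whose action
lies in $\E$.

We speak of the {\em one-sided case} when $T$ is a left multiplier bimonad and
`premodule' means left premodule. We speak of the {\em two-sided case} when $T$ is
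a multiplier bimonad and `premodule' means two-sided premodule.

\begin{definition}
In either case, $\K$ is the smallest full subcategory of premodules which contains
$I$ and the free premodules and is closed under three operations: monoidal
products; passing to the domain of a pure premodule morphism; and passing to the
codomain of a premodule morphism in $\E$. The category of modules is denoted by
$\LL$.
\end{definition}

Every module $Q$ lies in $\K$, because of the premodule morphism $q:TQ\to Q$.

\begin{lemma}\label{lem:balanced}
In the two-sided case, all objects $P,Q$ of $\K$ are balanced and satisfy
$P\frown Q$. The action of $P.Q$ is
\begin{equation}\label{eq:two}
(p.1)\,\la q_P=(1.q)\,\ra p_Q .
\end{equation}
\end{lemma}

\begin{proof}
Fix $P$, and consider the class of those $Q$ with $P\frown Q$. It contains $I$. It
is closed under the second and third operations, by cancelling $1.1.i$ or
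$T(1.1.s)$ in \eqref{eq:commute}. It is closed under products, since $P\frown Q$
and $P\frown R$ give
\begin{align*}
(1.\la q_X.1)(1.\la r_{X.Q})\,\ra p_{X.Q.R}
&=(1.\la q_X.1)(\ra p_{X.Q}.1)\,\la r_{P.X.Q}\\
&=(\ra p_X.1.1)(\la q_{P.X}.1)\,\la r_{P.X.Q}.
\end{align*}
Starting from $TX\frown TY$, we conclude that $TX\frown Q$ for all $Q$ in $\K$. The
mirror argument in the first variable then gives $P\frown Q$ for all $P,Q$ in $\K$.

The unit and the free premodules are balanced, and the second and third operations
preserve this property by the same cancellations. If $P,Q$ in $\K$ are balanced,
then composing \eqref{eq:commute} at $X=I$ with $1.T_0.1$ gives \eqref{eq:two}. Its
two sides are the two actions of $P.Q$, so $P.Q$ is balanced.
\end{proof}

In \cite[Definition 5.4]{BL} a module $Q$ is also required to satisfy $TX\frown Q$
and $Q\frown TX$. By the lemma this is automatic, so the two definitions agree. The
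lemma also shows that for $N$ in $\K$ the action $n$ preserves both structures.
Hence parts (2)--(4) of Lemma \ref{lem:basic} hold in $\K$ in the two-sided case
too.

\subsection{The induced functors}\label{sec:induced}

A {\em counital fusion morphism} consists of $t_1:A^2\to A^2$ and $e:A\to I$ with
$$
(t_1.1)(b^{-1}.1)(1.t_1)(b.1)(1.t_1)=(1.t_1)(t_1.1),\qquad (1.e)t_1=1.e.
$$
Its multiplication is $m:=(e.1)t_1$. A {\em multiplier bimonoid} has in addition a
counital fusion morphism $(t_2,e)$ in $\C\rev$ such that
\begin{equation}\label{eq:mbm}
(t_2.1)(1.t_1)=(1.t_1)(t_2.1),\qquad (1.e)t_2=m.
\end{equation}
For regularity we refer to \cite[Definition 3.8]{BL}. We use only that $(t_4,e)$ is
a counital fusion morphism in $\C\rev$ with the inverse braiding, and that
\begin{equation}\label{eq:t4}
(t_4.1)(1.t_1)=(1.t_1)(t_4.1),\qquad (1.e)t_4b=m.
\end{equation}
By \cite[Examples 2.16 and 5.3]{BL}, the functor $T=A.(-)$ is a left multiplier
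bimonad for any counital fusion morphism, and a multiplier bimonad in the regular
case, with $T_0=e$ and
$$
\la T_2=(1.b.1)(t_1.1.1)(1.b^{-1}.1),\qquad
\ra T_2=(1.b.1)(t_4.1.1)(b.1.1).
$$
Modules over $A$ are defined in \cite[Definitions 2.20 and 5.7]{BL} by a morphism
$q_1:A.Q\to A.Q$, together with $q_4:Q.A\to Q.A$ in the regular case. We read these
definitions with $\E$ in place of the split epimorphisms.

\begin{lemma}\label{lem:induced}
Let $T=A.(-)$. For $N$ in $\K$ put $n_1:=\la n_I$ and, in the two-sided case,
$n_4:=\ra n_I\,b^{-1}$. Then
\begin{equation}\label{eq:induced}
\la n_X=(1.b_{N,X})(n_1.1)(1.b_{N,X}^{-1}),\qquad \ra n_X=\ra n_I.1_X.
\end{equation}
These formulas identify the modules over $T$ with the modules over $A$.
\end{lemma}

\begin{proof}
The equations \eqref{eq:induced} hold for $I$ and for free premodules, and they pass
along pure morphisms and morphisms in $\E$ by cancellation. The second equation
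clearly passes to products. For the first, naturality of $\la q$ with respect to
$b_{P,X}$ and the hexagon identities show that conjugation by $1.b_{P.Q,X}$ takes
$\la q_P.1_X$ to $\la q_{X.P}$. The same conjugation takes $p_1.1_Q.1_X$ to
$\la p_X.1_Q$. Composing, we get the equation for $P.Q$.

An $A$-module gives a $T$-module by \eqref{eq:induced}, and the morphisms on the two
sides are the same; see \cite[Remark 2.22 and Section 5.2]{BL}. Conversely, let $Q$
be a $T$-module. We must check the defining equations of an $A$-module for $q_1$ and
$q_4$. On a free premodule $A.Y$, the first of these morphisms is $t_1.1$, and the
second is the transport of $1.t_4$ along $b:A.Y\to Y.A$. For $A.Y$ the required
equations therefore reduce to the fusion equations for $t_1,t_4$ and to
\eqref{eq:t4}. They descend to $Q$ along the premodule morphism $q:A.Q\to Q$, which
remains epimorphic after forming products with any objects.
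\end{proof}

\section{Cores}\label{sec:cores}

We now construct the largest module inside a premodule, and isolate what has to be
checked for it to define a monoidal structure. The one-sided and two-sided cases
are treated together.

\subsection{Definition and existence}

\begin{definition}
A morphism $i:N'\to N$ in $\K$ is a {\em step} if it is pure and the action
$n:TN\to N$ factors through it in $\C$. A {\em core} of $N$ is a morphism
$\iota:N^\circ\to N$, with $N^\circ$ a module, which is the composite of an
ordinal-indexed chain
$$
N=N_0\leftarrow N_1\leftarrow N_2\leftarrow\cdots\leftarrow N_\lambda=N^\circ
$$
in $\K$ with the following two properties. Each $N_{\alpha+1}\to N_\alpha$ is a
step. For each limit ordinal $\alpha\leq\lambda$, the object $N_\alpha$ is the limit
in $\C$ of the earlier terms, and this limit is preserved by all functors $X.(-).Y$.

We say that $T$ {\em has cores} if $I$ has a core and $P.Q$ has a core for all
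modules $P,Q$. We say that $A$ has cores if $A.(-)$ does.
\end{definition}

All morphisms in such a chain are pure, by induction. Indeed, a projection from the
limit of a chain of monomorphisms is monic, and the lifts at the earlier stages are
unique, hence compatible. A module is its own core, with $\lambda=0$.

A morphism $f$ of $\K$ is called {\em $\LL$-invertible} if $\K(L,f)$ is bijective
for every $L$ in $\LL$.

\begin{lemma}\label{lem:steps}
Let $P$ and $Q$ be objects of $\K$.
\begin{itemize}
\item[(1)] Every step is $\LL$-invertible.
\item[(2)] If $i$ is a step, so is $i.1_Q$. In the two-sided case, so is $1_P.i$.
\item[(3)] If $1_P.i.1_Q$ is $\LL$-invertible for every step $i$, then
$1_P.\iota.1_Q$ is $\LL$-invertible for every core $\iota$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i:N'\to N$ be a step, and write $n=ig$.

(1) For a morphism $h:L\to N$ from a module, the square
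$$
\xymatrix{TL\ar[r]^-{g\,Th}\ar[d]_-l& N'\ar[d]^-i\\ L\ar[r]_-h\ar@{-->}[ur]& N}
$$
commutes. It has a unique diagonal, since $l\in\E$ and $i$ is pure. The diagonal is
a premodule morphism by Lemma \ref{lem:basic}(3).

(2) The action of $N.Q$ is $(i.1)(g.1)\la q_N$. In the two-sided case the action of
$P.N$ is $(1.i)(1.g)\ra p_N$, by \eqref{eq:two}.

(3) We show by induction on $\alpha$ that any $h:L\to P.N.Q$ from a module lifts to
$P.N_\alpha.Q$. Lifts are unique by purity. At a successor ordinal we use the
hypothesis. At a limit ordinal the earlier lifts form a cone, so they induce a
morphism $L\to P.N_\alpha.Q$ in $\C$. It is a premodule morphism by Lemma
\ref{lem:basic}(3).
\end{proof}

Taking $P=Q=I$, we see that a core is a coreflection into $\LL$. It is therefore
unique up to isomorphism, and it is the largest module contained in $N$.

The hypothesis of \cite[Theorems 2.18 and 5.5]{BL}, stated for $\E$, is that
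\begin{equation}\label{eq:BL}
T_0\in\E\quad\text{and}\quad (\mu_X.1)\la T_2:T(TX.TY)\to TX.TY\ \text{ lies in $\E$
for all $X,Y$.}
\end{equation}
For $T=A.(-)$ it says that $e$ and \eqref{eq:d1} lie in $\E$.

\begin{proposition}\label{prop:strict}
Condition \eqref{eq:BL} holds if and only if $I$, all free premodules, and all
products of two modules are modules.
\end{proposition}

\begin{proof}
The morphisms in \eqref{eq:BL} are the actions of $I$ and of $TX.TY$. This proves
the `if' part. Conversely, assume \eqref{eq:BL}, and apply Lemma \ref{lem:basic}(2)
to $1.T_0:TX.TI\to TX$ and to $p.q:TP.TQ\to P.Q$.
\end{proof}

\begin{proposition}\label{prop:exist}
Each of the following conditions implies that $T$ has cores.
\begin{itemize}
\item[(a)] Condition \eqref{eq:BL} holds.
\item[(b)] Every morphism of $\C$ factors as a morphism in $\E$ followed by a pure
one, and every $\mu_X$ lies in $\E$. In this case $N^\circ$ is the image of $n$.
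\item[(c)] Every morphism of $\C$ factors as in {\rm (b)}, every object has only a
set of pure subobjects, and descending chains of pure subobjects have limits which
are preserved by all functors $X.(-).Y$.
\end{itemize}
\end{proposition}

\begin{proof}
Case (a) follows from Proposition \ref{prop:strict}. For the other cases, let $N$ be
in $\K$ and factor its action as $n=is$, with $s:TN\to N'$ in $\E$ and $i$ pure.
Since $n$ is a premodule morphism, the square
$$
\xymatrix@C=55pt{
T(X.TN)\ar[r]^-{(1.s)\la T_2}\ar[d]_-{T(1.s)}& TX.N'\ar[d]^-{1.i}\\
T(X.N')\ar[r]_-{\la n\,T(1.i)}\ar@{-->}[ur]& TX.N}
$$
commutes, and it has a unique diagonal. By cancelling monomorphisms of the form
$1.i$, we see that these diagonals are natural and satisfy \eqref{eq:fusion}. In the
two-sided case the mirror construction gives a right premodule structure as well.
Thus $s$ and $i$ are premodule morphisms, $N'$ lies in $\K$, and $i$ is a step.

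In case (b), $TN$ is a module, so $N'$ is a module by Lemma \ref{lem:basic}(2).

In case (c) we iterate the construction, taking limits in $\C$ at limit ordinals. At
such an ordinal $\alpha$, the composites $T(X.N_\alpha)\to T(X.N_\beta)\to TX.N_\beta$
for $\beta<\alpha$ form a cone. They induce $T(X.N_\alpha)\to TX.N_\alpha$, which is a
premodule structure by cancellation as before. The right structure is obtained in
the same way. Since $N$ has only a set of pure subobjects, some step
$N_{\lambda+1}\to N_\lambda$ is invertible. The action of $N_\lambda$ then lies in
$\E$.
\end{proof}

\begin{example}\label{ex:base}
Condition (c) concerns only $\C$ and $\E$. It holds in the following categories if
$\E$ consists of all epimorphisms; the pure morphisms are then the monomorphisms.
\begin{itemize}
\item[(1)] Vector spaces and group-graded vector spaces. Here all epimorphisms
split, so the modules are exactly those of \cite{BL}. Choosing bases of $X$ and $Y$
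shows that $X.(-).Y$ preserves intersections.
\item[(2)] Modules, or comodules, over a bialgebra over a field. Images and
intersections are computed in $\vect$.
\item[(3)] Essentially small abelian monoidal categories with exact product and
objects of finite length. Descending chains are eventually constant.
\item[(4)] Grothendieck toposes with the cartesian product. Products with a fixed
object preserve epimorphisms, monomorphisms and limits of chains.
\end{itemize}
Whenever one of these categories is braided, every counital fusion morphism in it
has cores.
\end{example}

\subsection{A coreflection lemma}

A {\em right skew monoidal category} \cite{Sz} has natural constraints
$$
P\boxtimes(Q\boxtimes R)\to(P\boxtimes Q)\boxtimes R,\qquad
P\to J\boxtimes P,\qquad P\boxtimes J\to P,
$$
not necessarily invertible, which satisfy Mac Lane's five axioms. The next lemma is
a variant of the duals of the reflection theorems in \cite{Day} and
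\cite[Theorem 2.1]{LS}. We include a proof because we do not assume that every
object has a coreflection.

\begin{lemma}\label{lem:Day}
Let $\LL$ be any full subcategory of a monoidal category $\K$. Suppose given
morphisms $\iota:J\to I$ and $\iota:P\boxtimes Q\to P.Q$, for $P,Q$ in $\LL$, whose
domains lie in $\LL$.
\begin{itemize}
\item[(1)] If all $\iota.1$ are $\LL$-invertible and all $1.\iota.1$ are monic, then
$(\LL,\boxtimes,J)$ is right skew monoidal, and $P\to J\boxtimes P$ is invertible.
\item[(2)] If all $1.\iota.1$ are $\LL$-invertible, then $(\LL,\boxtimes,J)$ is
monoidal.
\end{itemize}
Here the identities range over all objects of $\K$. In both cases the morphisms
$\iota$ make the inclusion $\LL\to\K$ opmonoidal.
\end{lemma}

\begin{proof}
Define $f\boxtimes g$ by $\iota(f\boxtimes g)=(f.g)\iota$. For a bracketed
$\boxtimes$-word $w$ in $J$ and objects of $\LL$, let $|w|$ be the corresponding
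product in $\K$, with $I$ in place of $J$. Define $\kappa_w:w\to|w|$ by
$$
\kappa_P=1,\qquad \kappa_J=\iota,\qquad
\kappa_{v\boxtimes w}=(\kappa_v.\kappa_w)\iota .
$$
Each $\kappa_w$ is a composite of morphisms of the form $1.\iota.1$. So in both
cases $\K(L,\kappa_w)$ is injective for $L$ in $\LL$.

For the words $(P\boxtimes Q)\boxtimes R$ and $J\boxtimes P$, the morphism $\kappa$
is $(\iota.1)\iota$, which is $\LL$-invertible. For the word $P$ it is the identity.
Hence there are unique constraints, in the directions displayed above, which commute
with $\kappa$. They are natural by uniqueness. Any morphism built from them by
composition and $\boxtimes$ commutes with $\kappa$ as well. Two such morphisms
between the same words are therefore equal, which proves the five axioms.
Commutation with $\kappa$ is also precisely the opmonoidality of the inclusion.

Finally, a constraint is invertible if $\kappa$ is $\LL$-invertible at both its
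domain and its codomain. This is so for $P\to J\boxtimes P$ in case (1), and for all
constraints in case (2).
\end{proof}

\section{The category of modules}\label{sec:modules}

Whenever $T$ has cores, we put
$$
P\boxtimes Q:=(P.Q)^\circ,\qquad J:=I^\circ .
$$
We examine this product first for one fusion morphism, then for regular multiplier
bimonoids, and finally for multiplier bimonoids which need not be regular.

\subsection{Counital fusion morphisms}

\begin{theorem}\label{thm:skew}
Let $T$ be a left multiplier bimonad with cores. Its modules form a right skew
monoidal category under $\boxtimes$, and $P\to J\boxtimes P$ is invertible. The
forgetful functor to $\C$ is opmonoidal, with pure structure morphisms. In
particular this applies to the modules over a counital fusion morphism with cores.
\end{theorem}

\begin{proof}
Cores are pure, and each $\iota.1$ is $\LL$-invertible by Lemma \ref{lem:steps}.
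Apply Lemma \ref{lem:Day}(1). For the last assertion use Lemma \ref{lem:induced}.
\end{proof}

Under \eqref{eq:BL} all the cores involved are identities, and we recover
\cite[Theorem 2.18]{BL}. In general the word `skew' cannot be omitted.

\begin{example}\label{ex:skew}
Let $S$ be a cancellative monoid, and let $U\subseteq S$ be a subset containing $1$
such that $xy\in U$ implies $x\in U$. Let $A$ be the space of finitely supported
functions $U\to k$. Regarding the elements of $A^2$ as functions on $U\times U$, put
$$
(t_1f)(x,y):=f(xy,y),\qquad e(f):=f(1).
$$
Here a function is read as zero when one of its arguments lies outside $U$. Both
sides of the fusion equation send $f$ to the function $(x,y,z)\mapsto f(xyz,yz,z)$.
For the side with three factors $t_1$, this uses that $xyz\in U$ implies $xy\in U$.
Thus $(t_1,e)$ is a counital fusion morphism in $\vect$, and its multiplication is
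pointwise.

The modules are the $U$-graded vector spaces, with $q_1(f\otimes v)=f(-\,y)\otimes v$
for $v$ of degree $y$. Write $k_x$ for the one-dimensional module of degree $x$. A
function $f$ acts on $k_x.k_y$ by the scalar $f(xy)$. Hence $k_x\boxtimes k_y$ is
$k_{xy}$ if $xy\in U$, and is zero otherwise.

Now take $U=\{1,x,y,xy,xyy\}$ in the free monoid on $x$ and $y$. Then
$$
(k_x\boxtimes k_y)\boxtimes k_y\cong k_{xyy},\qquad
k_x\boxtimes(k_y\boxtimes k_y)=0.
$$
So $\boxtimes$ is not associative, although $A$ is the unital semisimple algebra
$k^5$.
\end{example}

\subsection{Regular multiplier bimonoids}

\begin{theorem}\label{thm:main}
Let $T$ be a multiplier bimonad with cores on a monoidal category $\C$.
\begin{itemize}
\item[(1)] The modules over $T$ form a monoidal category with product $\boxtimes$ and
unit $J$. The forgetful functor to $\C$ is opmonoidal, with pure structure morphisms.
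\item[(2)] Condition \eqref{eq:BL} holds if and only if every $\mu_X$ lies in $\E$ and
all these structure morphisms are invertible. They can then be chosen to be
identities, so that the forgetful functor is strict monoidal.
\end{itemize}
\end{theorem}

\begin{proof}
(1) We are in the two-sided case, so by Lemma \ref{lem:steps}(2) the morphism
$1_P.i.1_Q$ is a step for every step $i$ and all $P,Q$ in $\K$. By parts (1) and (3)
of the same lemma, $1_P.\iota.1_Q$ is $\LL$-invertible for every core $\iota$. Now
Lemma \ref{lem:Day}(2) applies.

(2) A core $N^\circ\to N$ is invertible exactly when $N$ is a module, and $\mu_X\in\E$
says that $TX$ is a module. So the claim follows from Proposition \ref{prop:strict}.
\end{proof}

By Proposition \ref{prop:exist}(a), this theorem contains \cite[Theorem 5.5]{BL} for
an arbitrary $\C$. Together with Lemma \ref{lem:induced}, it also gives the following.

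\begin{corollary}\label{cor:regular}
The modules over a regular multiplier bimonoid with cores form a monoidal category.
In the braided categories of Example \ref{ex:base} this holds for every regular
multiplier bimonoid. If $m\in\E$, then the structure morphisms of the forgetful functor
are invertible if and only if $e$ and \eqref{eq:d1} lie in $\E$.
\end{corollary}

\begin{example}
In Example \ref{ex:skew}, suppose that $xy\in U$ also implies $y\in U$. Put
$(t_2f)(x,y):=f(x,xy)$. Both sides of the first equation in \eqref{eq:mbm} send $f$ to
$(x,y,z)\mapsto f(x,xyz,z)$, so we have a multiplier bimonoid. Its multiplication is
commutative, and it is regular with $t_3=t_1$ and $t_4=t_2$. The image of
\eqref{eq:d1} consists of the functions supported on the pairs $(x,y)$ with $xy\in U$.
Thus the hypothesis of \cite{BL} holds only when $U$ is a submonoid, whereas Corollary
\ref{cor:regular} always applies.
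\end{example}

\begin{example}\label{ex:semigroup}
Let $S$ be a semigroup and let $k$ be, for this example, any commutative ring. The free
$k$-module $A$ on $S$ is a regular multiplier bimonoid. Its counit is $e(a)=1$, and
$t_1,t_2,t_3,t_4$ send a basis element $a\otimes c$ to
$$
a\otimes ac,\qquad ac\otimes c,\qquad a\otimes ca,\qquad ca\otimes c,
$$
respectively. Take $\E$ to be the surjections. The modules are the $k$-linear
representations $Q$ of $S$ with $AQ=Q$, and $S$ acts diagonally on $P.Q$.

Let $S=\{x,y\}$ with $ac=a$ for all $a,c\in S$. Then $m$ is surjective and
\eqref{eq:d1} is not. For any representation $N$, put
$$
V:=xN,\qquad W:=\{v\in V\mid yv=v\}.
$$
Then $AN=V\oplus(y-1)V\cong V\oplus V/W$, with $x(v,w)=(v,0)$ and
$y(v,w)=(v,\bar v)$. The modules thus correspond to the pairs $(V,W)$ of a $k$-module
and a submodule. In the product of $(V,W)$ and $(V',W')$ we have
$$
(y-1)(v\otimes v')=\bar v\otimes v'+v\otimes\bar v'+\bar v\otimes\bar v',
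$$
and the three terms lie in different direct summands. So the largest module contained
in this product is
\begin{equation}\label{eq:pairs}
\big(V\otimes V',\ \operatorname{im}(W\otimes V')\cap\operatorname{im}(V\otimes W')\big).
\end{equation}
Over a field this is $(V\otimes V',W\otimes W')$, and Corollary \ref{cor:regular} gives
the usual monoidal category of vector spaces with a chosen subspace.
\end{example}

\subsection{Multiplier bimonoids without regularity}

We return to the one-sided case, with $T$ induced by $t_1$. A module over a multiplier
bimonoid now means a module over $(t_1,e)$. The morphism $t_2$ does not supply the
right premodule structures used in Theorem \ref{thm:main}, so we use a different
argument.

In this subsection $\C$ is abelian, its monoidal product is exact in each variable, and
$\E$ consists of all epimorphisms. The pure morphisms are then the monomorphisms.

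\begin{definition}
An {\em annihilator} of $m:A^2\to A$ is a morphism $j:K\to A$ with $m(1.j)=0$, such that
every $f:X\to A.Y$ with $(m.1)(1.f)=0$ factors through $j.1_Y$.
\end{definition}

If $m$ is non-degenerate in the sense of \cite[Definition 3.5]{BL}, then $K=0$ is an
annihilator. If $A$ has a dual, then by exactness the kernel of the transpose
$A\to A^\vee.A$ of $m$ is one. In vector spaces, graded or not, an annihilator always
exists: take $K=\{a\mid Aa=0\}$, and expand elements of $A.Y$ in a basis of $Y$.

\begin{theorem}\label{thm:nonreg}
Let $A$ be a multiplier bimonoid with cores in $\C$, whose multiplication has an
annihilator. Then the skew monoidal category of Theorem \ref{thm:skew} is monoidal.
\end{theorem}

\begin{proof}
We first claim that every $N$ in $\K$ satisfies
\begin{equation}\label{eq:t2}
(t_2.1.1)(1.\la n_X)=(1.\la n_X)(t_2.1.1)\ :\ A^2.X.N\to A^2.X.N
\end{equation}
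for all $X$. This is trivial for $I$, and it follows from \eqref{eq:mbm} for free
premodules. It passes to $P.Q$, whose structure is the composite
$(\la p_X.1)\la q_{X.P}$. It passes to subobjects and quotients by cancellation. This
proves the claim.

Next let $N$ be an object of $\K$ whose action is zero. Composing \eqref{eq:t2} at $X=I$
with $1.e.1$ gives
$$
(m.1)(1.n_1)=(1.n)(t_2.1)=0.
$$
Hence $n_1=(j.1)f$ for some $f:A.N\to K.N$. Compose \eqref{eq:fusion} at $X=Y=I$ with
$e.1.1$, and then use the naturality of $\la n$ with respect to $j$. This gives
\begin{align*}
n_1(m.1)&=(m.1)\,\la n_A\,(1.n_1)=(m.1)\,\la n_A\,(1.j.1)(1.f)\\
&=(m.1)(1.j.1)\,\la n_K\,(1.f)=0.
\end{align*}
By \eqref{eq:induced}, it follows that $\la n_X\,\mu=0$ for all $X$. So for any $P$ in
$\K$, the action $z=(p.1)\la n_P$ of $P.N$ satisfies $z\,Tz=z\mu=0$. If $L$ is a module
and $h:L\to P.N$ is a morphism of premodules, then
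$$
h\,l\,Tl=z\,Tz\,T^2h=0.
$$
Since $l\,Tl$ is an epimorphism, $h=0$. Thus there is no non-zero morphism from a module
to $P.N$.

Now let $i:N'\to N$ be any step, with cokernel $c:N\to N''$. By exactness, $N''$ has a
unique premodule structure for which $c$ is a morphism, and so $N''$ lies in $\K$. Its
action is zero, because $n''\,Tc=cn=0$. By the previous paragraph, every morphism
$h:L\to P.N$ from a module satisfies $(1.c)h=0$. It therefore factors uniquely through
the kernel $1_P.i$ of $1_P.c$, and the factorization is a premodule morphism by Lemma
\ref{lem:basic}(3). Thus $1_P.i$ is $\LL$-invertible for every step $i$.

Since $i.1_Q$ is again a step, $1_P.i.1_Q$ is $\LL$-invertible as well. Lemma
\ref{lem:steps}(3) and Lemma \ref{lem:Day}(2) complete the proof.
\end{proof}

We do not know whether the annihilator can be dispensed with in a general $\C$. Over a
field, no hypothesis remains.

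\begin{corollary}\label{cor:vec}
Let $A$ be any multiplier bimonoid in vector spaces, or in group-graded vector spaces
with any braiding. Its modules, in the sense of \cite[Definition 2.20]{BL}, form a
monoidal category in which $P\boxtimes Q$ is the largest module contained in $P.Q$. If $m$
is surjective, then $P\boxtimes Q=A(P.Q)$.
\end{corollary}

The corollary covers multiplier bimonoids which are not regular and which also violate
\eqref{eq:BL}. The following one is in the spirit of Van Daele's non-regular coproducts
\cite{VD:coproducts}.

\begin{example}
Let $R$ be the algebra spanned by matrix units $u_{ij}$ with $i,j\geq 0$. Let $A$ be the
direct sum of $R$ and of one-dimensional algebras spanned by idempotents
$g,c,p_1,p_2,\dots$. The formal sum
$$
E:=\sum_{n\geq 1}(u_{nn}+u_{n0})\otimes p_n
$$
is an idempotent multiplier of $A\otimes A$. Define
$$
\Delta(g)=g\otimes g,\qquad \Delta(r)=r\otimes g+g\otimes r,\qquad
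\Delta(c)=c\otimes g+g\otimes c+E,
$$
where $r$ lies in $R$ or is one of the $p_n$. Let $e$ take the coefficient of $g$. Both
$\Delta$ and $e$ are multiplicative. For $a\in A$, the sums $E(1\otimes a)$ and
$(a\otimes 1)E$ are finite. Hence
$$
t_1(a\otimes a'):=\Delta(a)(1\otimes a'),\qquad
t_2(a\otimes a'):=(a\otimes 1)\Delta(a')
$$
take their values in $A\otimes A$, and $(e.1)t_1=m=(1.e)t_2$.

The first equation in \eqref{eq:mbm} expresses coassociativity, which is clear except at
$c$. Both iterates of $\Delta$ send $c$ to the sum of six terms: three with $c$ in one leg
and $g$ in the others, and three with $E$ in two legs and $g$ in the remaining one. The
multiplication is non-degenerate, and multiplicativity of $\Delta$ is the short fusion
equation of \cite[Remark 3.6]{BL}. So $A$ is a multiplier bimonoid by
\cite[Proposition 3.7]{BL}.

If $A$ were regular, axiom $(\mathrm A\rev)$ of \cite[Definition 3.8]{BL} would force
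$$
t_4(u_{00}\otimes c)=\Delta(c)(u_{00}\otimes 1)=\sum_{n\geq 1}u_{n0}\otimes p_n,
$$
which does not lie in $A\otimes A$. Moreover, $c\otimes c$ is not in the image of
\eqref{eq:d1}.
\end{example}

\section{Firm modules}\label{sec:firm}

In the category of modules over a commutative ring, images need not be pure. We first show
that this is a real obstruction, and then remove it by restricting the class of modules.

\begin{example}
In Example \ref{ex:semigroup}, let $k=F[r,s]$ for a field $F$, and put
$B=k/(r-s)\cong F[s]$. Write $\boxtimes$ for the operation \eqref{eq:pairs}, and consider
$$
P=(k,rk),\qquad Q=(k,sk),\qquad R=(B,B).
$$
Then $P\boxtimes Q=(k,rsk)$ and $Q\boxtimes R=(B,sB)$. Hence
$$
(P\boxtimes Q)\boxtimes R=(B,s^2B),\qquad P\boxtimes(Q\boxtimes R)=(B,sB),
$$
and these modules are not isomorphic.
\end{example}

For the rest of the paper, $T$ is a multiplier bimonad. We assume that $\C$ has
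coequalizers, that these are preserved by $T$ and by all functors $X.(-).Y$, and that
regular epimorphisms are closed under composition. We take $\E$ to be the regular
epimorphisms. For $T=A.(-)$ these assumptions hold in modules over any commutative ring,
and in complete bornological vector spaces \cite[Section 2.2]{BL:Hopf}.

For $N$ in $\K$, form the coequalizer
$$
\xymatrix{T^2N\ar@<.5ex>[r]^-{\mu}\ar@<-.5ex>[r]_-{Tn}& TN\ar[r]^-{\pi_N}& GN.}
$$
The parallel morphisms are premodule morphisms, and the coequalizer is preserved by
$T(X.-)$ and $T(-.X)$. So $GN$ has a unique premodule structure making $\pi_N$ a morphism,
and $GN$ lies in $\K$. There is a unique premodule morphism $\gamma_N:GN\to N$ with
$\gamma_N\pi_N=n$. Since $\pi_N\mu=\pi_N\,Tn=\pi_N\,T\gamma_N\,T\pi_N$ and $T\pi_N$ is an
epimorphism,
\begin{equation}\label{eq:Gaction}
\text{the action of $GN$ is }\ \pi_N\,T\gamma_N .
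\end{equation}

\begin{definition}
An object $N$ of $\K$ is a {\em firm module} if $\gamma_N$ is invertible. The full
subcategory of firm modules is denoted by $\F$.
\end{definition}

Firm modules are modules. For $T=A.(-)$, firmness says that $A\otimes_AN\to N$ is
invertible.

\begin{theorem}\label{thm:firm}
If every $\mu_X$ is a regular epimorphism, then the firm modules form a monoidal category
with product $GG(P.Q)$ and unit $GGI$. The forgetful functor to $\C$ is opmonoidal.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:Day}(2) to $\F\subseteq\K$, with $\iota=\gamma_N\gamma_{GN}$ for
$N=I$ and $N=P.Q$. Two things have to be checked.

{\em First, $1_P.\gamma_N.1_Q$ is $\F$-invertible for all $P,N,Q$ in $\K$.} Write this
morphism as $f:Z'\to Z$, and consider
$$
g:=\big(\xymatrix@C=30pt{
T(P.N.Q)\ar[r]^-{\ra p_{N.Q}}& P.T(N.Q)\ar[r]^-{1.\la q_N}&
P.TN.Q\ar[r]^-{1.\pi_N.1}& P.GN.Q}\big).
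$$
By Lemma \ref{lem:basic}(1) and its mirror image, each factor is a morphism of left or of
right premodules. All the objects involved are balanced, so $g$ preserves actions. By
\eqref{eq:two}, the action of $Z$ is $(1.n.1)(1.\la q_N)\ra p_{N.Q}$, and similarly for
$Z'$. Using \eqref{eq:Gaction} and naturality, we obtain
$$
fg=z,\qquad g\,Tf=z',\qquad\text{and hence}\qquad g\mu=z'\,Tg=g\,Tz .
$$
Let $h:L\to Z$ be a morphism from a firm module. By the last equation, $g\,Th$ coequalizes
$\mu_L$ and $Tl$. So there is a unique $h':L\to Z'$ with $h'l=g\,Th$. Then
$fh'l=z\,Th=hl$, whence $fh'=h$. It follows that $h'l=g\,Tf\,Th'=z'\,Th'$, so $h'$ is a
premodule morphism by Lemma \ref{lem:basic}(4). Any premodule morphism $h''$ with $fh''=h$
satisfies $h''l=z'\,Th''=g\,Th$, and is therefore equal to $h'$.

{\em Second, $GGN$ is firm for every $N$ in $\K$.} By Lemma \ref{lem:basic}(2), $R:=GN$ is a
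module. Put $\pi=\pi_R$, $\gamma=\gamma_R$ and $\pi'=\pi_{GR}$, and let $u=\pi\,T\gamma$ be
the action of $GR$. Since $\pi$ and $\gamma\pi=r$ lie in $\E$, the morphism $\gamma$ is the
coequalizer of some pair $v,w:X\to GR$ in $\C$. We have
$$
\pi'\,Tv\,\mu_X=\pi'\mu\,T^2v=\pi'\,T(u\,Tv)=\pi'\,T\big(\pi\,T(\gamma v)\big),
$$
and the same holds for $w$. As $\mu_X$ is an epimorphism, $\pi'\,Tv=\pi'\,Tw$. So
$\pi'=\theta\,T\gamma$ for some $\theta:TR\to GGR$. Furthermore,
$$
\theta\mu\,T^2\gamma=\pi'\mu=\pi'\,Tu=\theta\,T(\gamma u)=\theta\,Tr\,T^2\gamma .
$$
Cancelling the epimorphism $T^2\gamma$, we find that $\theta=\sigma\pi$ for some
$\sigma:GR\to GGR$. Thus $\sigma u=\pi'$, while $\gamma_{GR}\pi'=u$ by definition. Both $u$
and $\pi'$ are epimorphisms, so $\sigma$ is inverse to $\gamma_{GR}$.
\end{proof}

\begin{corollary}
Let $A$ be a regular multiplier bimonoid in the category of modules over a commutative ring,
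or of complete bornological vector spaces. If its multiplication is a regular epimorphism,
then its firm modules form a monoidal category with product
$A\otimes_A(A\otimes_A(P.Q))$. No condition on $e$ or on \eqref{eq:d1} is needed.
\end{corollary}

\end{document}
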